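\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Ore}{R[x;\tau,\delta]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\lt}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{\bf\normalsize QUASI-DUO ORE EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-duo property is studied for general Ore extensions $\Ore$. It is shown that (1) there is a domain $R$, quasi-duo on both sides, having an Ore extension which is left quasi-duo and right primitive, (2) if $R$ satisfies a polynomial identity, then $\Ore$ is left quasi-duo iff it is right quasi-duo, and for commutative $R$ this holds iff $\Ore$ is commutative modulo its Jacobson radical. Thus a skew derivation can turn a two-sided quasi-duo ring into a one-sided one, which neither an endomorphism nor a derivation can do alone. This settles a problem raised by Leroy, Matczuk and Puczy{\l}owski.
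\end{abstract}

\section*{\normalsize INTRODUCTION}

A ring is \emph{left (right) quasi-duo} if all its maximal left (right) ideals are two-sided, that is, if all its left (right) primitive factor rings are division rings. It is \emph{quasi-duo} if both conditions hold. Lam and Dugas (\cite{LD}, Question 7.7) asked whether the two conditions can differ. A ring separating them has a factor ring which is primitive on one side only, and the classical examples of this kind come from skew polynomial rings. This led Leroy, Matczuk and Puczy{\l}owski to describe the one-sided quasi-duo rings of the form $R[x;\tau]$ \cite{LMP} and, later, the $\mathbb{Z}$-graded ones \cite{LMP2}. Bien and \"Oinert \cite{BO} did the same for differential polynomial rings $R[x;\de]$. For both types of extension the outcome is as follows.
\begin{enumerate}
\item[(A)] If $R$ is quasi-duo, then the extension is left quasi-duo iff it is right quasi-duo.
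\item[(B)] If $R$ is a domain (and $\tau$ is injective), then the extension is left or right quasi-duo only when it is commutative.
\end{enumerate}
The general Ore extension $\Ore$ was left open. At the end of \cite{LMP} the authors ask when it is left or right quasi-duo. They suggest, by analogy with duo rings (Cf. \cite{Ma}), that it might be able to create an asymmetry which is absent from the coefficient ring.

In this article we prove that it can. We construct a quasi-duo domain $R$, an injective endomorphism $\tau$ and a $\tau$-derivation $\de$ such that $\Ore$ is left quasi-duo and right primitive (Cf. Theorem \ref{main}). So both (A) and (B) fail for Ore extensions. In particular the conditions of Lam and Dugas differ, but the point of the theorem is that the difference is produced by a single Ore extension of a ring for which they agree. We also show that (A) and (B) remain true, for all $\tau$ and $\de$, when $R$ satisfies a polynomial identity (Cf. Proposition \ref{PI domain} and Theorem \ref{PI}). This yields characterizations of quasi-duo Ore extensions of commutative rings and, in the automorphism case, of noetherian PI rings. We do not give a characterization for arbitrary $R$.

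The difficulty in the construction is the following. If $R$ is a domain and $\tau$ is injective, no polynomial of positive degree is a unit of $\Ore$. So, if the extension is left quasi-duo, each such polynomial must vanish in some division factor ring. We realize the extension as a ring of noncommutative rational functions on a set $X$, chosen so that functions from $R$ without common zeros generate the unit ideal. We then prove a Nullstellensatz which shows that enough zeros remain in $X$.

Several ideas are borrowed. Solving noncommutative equations in series, by Newton polygons and differential algebra, is the method of Makar-Limanov \cite{ML} (see also Kolesnikov \cite{Ko}). Here it is applied to quotients of determinants. The polynomiality statement in Lemma \ref{newton} is an analogue of a theorem of Sato and Kashiwara \cite{SK}, and free fields were found inside complete division rings by Chiba \cite{Ch}. As in Jategaonkar's rings \cite{Ja}, our $\tau$ sends nonzero elements to units. Inverting generic linear combinations is the device behind Kronecker function rings, and primitivity is checked by Formanek's method \cite{Fo}.

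Section 1 contains a Liouville type theorem for determinants over a division ring of series. In Section 2 we construct $X$ and prove the Nullstellensatz. The two main theorems are proved in Section 3, and the last section gives applications and an example.

Rings are associative with unity. The letters $\tau$ and $\si$ stand for an endomorphism and an automorphism, respectively. In $\Ore$ coefficients are written on the left and $xr=\tau(r)x+\de(r)$. An ideal $I$ is \emph{$\tau$-stable} if $\tau^{-1}(I)=I$. The Jacobson radical of $R$ is denoted by $J(R)$. If $R$ is left or right quasi-duo, then so are its factor rings, and $R/J(R)$ is a subdirect product of division rings.

\section{\normalsize DETERMINANTS OVER A DIVISION RING OF SERIES}

By a differential field we mean a field $E$ of characteristic zero with two commuting derivations $\partial_1,\partial_2$. We write $E\{s\}$ and $E\langle s\rangle$ for the differential polynomials and the differential rational functions in an indeterminate $s$. We fix an existentially closed differential field $F$. Thus a finite system of differential polynomial equations and inequations over $F$ which is solvable in an extension is solvable in $F$.

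Let $D_E$ be the set of series $f=\sum_{\alpha\in\mathbb{R}}f_\alpha t^\alpha$, $f_\alpha\in E$, with well-ordered support. We give it the product
$$f*g=\sum_{n\geq 0}\frac{t^n}{n!}(\partial_1^nf)(\partial_2^ng),$$
where the right side is computed in the commutative Hahn series field and the $\partial_i$ act on coefficients. This is the usual associative composition law for symbols, and the star will be omitted. Let $v(f)$ be the least exponent and $\lt(f)$ the lowest term of $f$, with $v(0)=\infty$ and $\lt(0)=0$. If $v(f)\geq0$, put $\bar f=f_0$. The map $\lt$ is multiplicative. Every chain of balls $B(b,\ga)=\{f\mid v(f-b)\geq\ga\}$ has a common point, as in any Hahn series space. In particular $D_E$ is complete, and geometric series show that it is a division ring. The powers $t^\ga$ and the constants of $E$ are central.

Put $D=D_F$. There are $p,q\in F$ with $\partial_1p=\partial_2q=1$ and $\partial_2p=\partial_1q=0$. Then $pq-qp=t$ in $D$, so $D$ is infinite dimensional over its center, by a trace argument.

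As $\lt$ takes values in a commutative monoid, the Dieudonn\'e determinant of a square matrix $H$ over $D_E$ has a well-defined lowest term $\Delta(H)$. It is zero iff $H$ is not invertible. Its exponent will be denoted by $v(H)$.

Let $\la$ be a central indeterminate. A square matrix $H(\la)$ over a polynomial ring $K[\la]$, with $K$ a division ring, can be made upper triangular by adding multiples of rows to other rows. We call the product $p(\la)$ of the resulting diagonal entries a \emph{determinant polynomial} of $H(\la)$. If $K\subseteq D_E$ and $\la_0$ is central in $D_E$, then
\begin{equation}\label{detpol}
\Delta(H(\la_0))=\lt(p(\la_0)).
\end{equation}

A \emph{polynomial matrix} is a square matrix whose entries are noncommutative polynomials with coefficients in $D$. It is \emph{nonsingular} if it is invertible for some values of the variables in $D$.

\begin{lemma}\label{dense}
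The points $P$ at which a nonsingular polynomial matrix $H$ is invertible form an open dense set, on which $v(H(P))$ is locally constant.
\end{lemma}
\begin{proof}
If all entries of a matrix $e$ have positive value, then $\Delta(1+e)=1$ by Gaussian elimination. This gives openness and local constancy. Let $H(P')$ be invertible and $P$ be any point. A determinant polynomial of $H(P+\la(P'-P))$ does not vanish at $1$, so it does not vanish at $t^\ga$ for large $\ga$.
\end{proof}

\begin{lemma}\label{subst}
Let $E\supseteq F$ and $u\in D_E$. Suppose that $v(u)\geq0$ and $\bar u$ is differentially transcendental over $F$. Then there is an embedding $D_{F\langle s\rangle}\to D_E$ which fixes $D$, sends $s$ to $u$, and changes a lowest term $\rho(s)t^\alpha$ into $\rho(\bar u)t^\alpha$.
\end{lemma}
\begin{proof}
For $\rho\in F\langle s\rangle$ compute $\rho(u)$ in the commutative Hahn series field. It has constant term $\rho(\bar u)$, and its support lies in the well-ordered monoid generated by the support of $u$. So the map $\sum\rho_\alpha t^\alpha\mapsto\sum\rho_\alpha(u)t^\alpha$ is defined. It preserves $v$, the commutative product and both derivations, hence also the product $*$.
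\end{proof}

Let $H(z)$ be a nonsingular polynomial matrix in one variable. For $b\in D$ let $p_b=\sum_dp_{b,d}\la^d$ be a determinant polynomial of $H(b+\la s)$ over $D_{F\langle s\rangle}$. Set
$$\nu_b(\ga)=\min_d\,(v(p_{b,d})+d\ga),\qquad \ord_bH=\min\{d\mid p_{b,d}\neq0\}.$$
By the next lemma $p_b\neq 0$ and $\nu_b$ does not depend on the choice of $p_b$. So $\nu_b$ is continuous and piecewise linear, with finitely many pieces, and its slope for large $\ga$ is $\ord_bH$. The \emph{multiplicity} of $\rho\in F\{s\}$ at $c\in F$ is the least degree of a term of $\rho(c+s)$.

\begin{lemma}\label{newton}
Let $b\in D$ and $\ga\in\mathbb{R}$. Then $p_b\neq0$ and $\Delta(H(b+t^\ga s))=\rho\, t^{\nu_b(\ga)}$ for some nonzero $\rho\in F\{s\}$. If $b'=b+t^\ga c$, where $c\in D$ and $v(c)\geq0$, then:
\begin{enumerate}
\item $\nu_{b'}(\ga)=\nu_b(\ga)$;
\item the left slope of $\nu_{b'}$ at $\ga$ is the total degree of $\rho$, and the right slope is the multiplicity of $\rho$ at $\bar c$;
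\item if $\rho(\bar c)\neq0$, then $v(H(b'))=\nu_b(\ga)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Delta(H(b+t^\ga s))=\rho\,t^\nu$, where $\rho\in F\langle s\rangle$ is possibly zero. Take, more generally, $c\in D_E$ with $E\supseteq F$ and $v(c)\geq 0$, and put $b'=b+t^\ga c$. Adjoin to $E$ a differential indeterminate $s'$ and then a transcendental constant $\mu$. Let $p=\sum p_d\la^d$ be a determinant polynomial of $H(b'+\la s')$ over $D_{E\langle s'\rangle}$. Lemma \ref{subst}, applied to $u=c+\mu s'$, and (\ref{detpol}) give
\begin{equation}\label{key}
\rho(\bar c+\mu s')\,t^\nu=\lt(p(t^\ga\mu))=\sum\lt(p_d)\,t^{d\ga}\mu^d .
\end{equation}
The sum is over those $d$ for which $v(p_d)+d\ga$ is minimal. No cancellation occurs, as $\mu$ is transcendental.

Taking $E=F$ we see that the $p_{b'}$, $b'\in B(b,\ga)$, are either all zero or all nonzero. A large enough ball around $b$ contains a point $b'$ at which $H$ is invertible, and then $p_{b'}(0)\neq0$. Hence $p_b\neq0$, and so $\rho\neq0$ for every $\ga$.

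Taking $E=F\langle s\rangle$ and $c=s$ we see that $\rho(s+\mu s')$ is a polynomial in $\mu$. Write $\rho=\rho_1/\rho_2$ with coprime $\rho_i\in F\{s\}$. The $\rho_i(s+\mu s')$ are coprime in $F\{s,s'\}[\mu]$, since they arise from the $\rho_i$ by a change of variables in that ring. By Gauss' lemma they are coprime in $F\langle s,s'\rangle[\mu]$. So $\rho_2(s+\mu s')$ has degree zero in $\mu$, which means that $\rho_2\in F$.

Finally let $E=F$ again. By (\ref{key}) we have $\nu_{b'}(\ga)=\nu$, and the minimum defining it is attained exactly at the degrees $d$ of the terms of $\rho(\bar c+s')$. The largest and the smallest such $d$ are the left and the right slope. If $\rho(\bar c)\neq0$, then $d=0$ occurs and $v(H(b'))=v(p_{b',0})=\nu$.
\end{proof}

We will use the existence of the general solution of a differential equation (\cite{Kc}, Chapter IV, Sections 6 and 9). Fix a ranking of the derivatives of $s$. Let $N\in F\{s\}$ be irreducible and $u$ be the highest derivative occurring in $N$. Then $N$ has a zero, in an extension of $F$, which annihilates a polynomial free of proper derivatives of $u$ only if that polynomial is divisible by $N$.

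\begin{theorem}\label{liouville}
Let $H_1(z),H_2(z)$ be nonsingular polynomial matrices. Consider the function $\omega(z)=v(H_1(z))-v(H_2(z))$ on the set $U\subseteq D$ where both are invertible.
\begin{enumerate}
\item If $b\in D$ and $\omega$ is constant on the part of $U$ lying in some ball around $b$, then $\ord_bH_1=\ord_bH_2$.
\item If $\ord_bH_1=\ord_bH_2$ for all $b\in D$, then $\omega$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\omega_b$ be the difference of the functions $\nu_b$ attached to $H_1$ and $H_2$. For given $b$ and $\ga$, let $\rho_1,\rho_2$ be the corresponding polynomials from Lemma \ref{newton}.

(1) There is $c\in F$ with $\rho_1(c)\rho_2(c)\neq0$, and then $\omega_b(\ga)=\omega(b+t^\ga c)$. So $\omega_b$ is constant for large $\ga$.

(2) By assumption each $\omega_b$ is constant for large $\ga$. Call $B(b,\ga)$ \emph{unbalanced} if $\omega_b$ has nonzero left slope at $\ga$. By Lemma \ref{newton}(2) this depends only on the ball.

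We claim that an unbalanced ball properly contains another one. Indeed, $\deg\rho_1\neq\deg\rho_2$, so $\rho_1/\rho_2$ is a scalar multiple of a nonempty product $\prod N_j^{m_j}$, where the $N_j$ are non-associate irreducible polynomials and $m_j\neq0$. Number them so that the highest derivative occurring in any $N_j$ occurs in $N_1$. The general solution of $N_1$ annihilates no other $N_j$. So there is $c\in F$ at which $N_1$, and only $N_1$, vanishes. Then $\rho_1$ and $\rho_2$ have different multiplicities at $c$. For $b'=b+t^\ga c$ the function $\omega_{b'}$ has nonzero right slope at $\ga$. Hence $B(b',\ga+\varepsilon)$ is unbalanced for small $\varepsilon>0$, and the claim follows.

Suppose that unbalanced balls exist. Take a maximal chain of them and a point $b$ of its intersection. The set of all $\ga$ for which $B(b,\ga)$ is unbalanced is a finite union of intervals closed on the right, and it is bounded above. So it contains the supremum $\ga^*$ of the parameters of the chain. The claim, applied to $B(b,\ga^*)$, contradicts maximality.

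Thus every $\omega_b$ is constant. By Lemma \ref{newton}(1) the constant does not depend on $b$. If $b\in U$, then $\omega_b(\ga)=\omega(b)$ for large $\ga$. This proves (2).
\end{proof}

\section{\normalsize RATIONAL FUNCTIONS AND THEIR ZEROS}

A square matrix of size $n$ is \emph{full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. We need the following facts about a free algebra $A$ over $\mathbb{Q}$ and its universal division ring of fractions $L$, called the \emph{free field}.
\begin{enumerate}
\item[(F1)] $L$ is the universal localization of $A$ at the set of all full matrices. Every element of $L$ has the form $\bb C^{-1}\ba$, with a row $\bb$, a full matrix $C$ and a column $\ba$ over $A$. A homomorphism from $A$ to a division ring extends to the subring of all such elements in which $C$ has invertible image. This subring is local, and the kernel is its maximal ideal (\cite{C2}, Chapter 7).
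\item[(F2)] Let a division ring of characteristic zero be infinite dimensional over its center. Then each full matrix over $A$ is invertible for some values of the variables in that division ring. This is Amitsur's theorem, in the form of the specialization lemma (\cite{C1}, Sections 6.2 and 6.4).
\item[(F3)] Submodules of free $A$-modules are free (\cite{C2}, Chapter 2), and $\Tor_1^A(L,L)=0$ (\cite{BD}, Section 5, formula (95)).
\end{enumerate}

\begin{lemma}\label{embedding}
There are $y,z_0,z_1,\ldots\in D$, $y\neq0$, such that the elements $z_{ij}=y^jz_iy^{-j}$, $i,j\geq0$, freely generate a $\mathbb{Q}$-algebra $A$, and the division subring $L$ generated by $A$ is its free field.
\end{lemma}
\begin{proof}
There are only countably many full matrices over a free $\mathbb{Q}$-algebra of countable rank. By (F2), Lemma \ref{dense} and Baire's theorem, we can choose $y,z_0,z_1,\ldots$ at which all of them are invertible. These elements generate a copy of the free field in $D$.

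Let $L'$ be the free field on symbols $z'_{ij}$. The shift $z'_{ij}\mapsto z'_{i,j+1}$ keeps full matrices full, so it extends to an endomorphism $\tau'$ of $L'$. Send $y$ to $y'$ and $z_i$ to $z'_{i0}$ in the left quotient division ring of $L'[y';\tau']$. By (F1) this map extends to a local subring of $D$ containing $y^{-1}$, and it sends $z_{ij}$ to $z'_{ij}$. Hence any full matrix in the $z'_{ij}$, evaluated at the $z_{ij}$, is invertible modulo the maximal ideal of that subring. So it is invertible.
\end{proof}

From now on $A$ and $L$ are as in the lemma. Put $x=z_0$ and, for $a\in L$,
$$\tau(a)=yay^{-1},\qquad \de(a)=xa-\tau(a)x .$$
Then $\tau$ is an endomorphism and $\de$ a $\tau$-derivation of $L$. The division ring $K=\tau(L)$ is generated by the $z_{ij}$ with $j\geq1$. Let $Q$ be the smallest division subring of $L$ which contains $K$ and $z_1,z_2,\ldots$ and is closed under $\de$. Then $T=\sum_jQx^j$ is a subring of $L$ containing $A$.

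We regard $z_0,z_1,\ldots$ as variables and the $z_{ij}$, $j\geq1$, as coefficients. Thus a \emph{point} $P=(P_0,P_1,\ldots)\in D^{\mathbb{N}}$ gives a homomorphism $A\to D$, with $z_i\mapsto P_i$ and $z_{ij}\mapsto z_{ij}$ for $j\geq1$. Call $P$ \emph{generic} if all full matrices over $A$ are invertible at $P$. Evaluation at such a point embeds $L$ in $D$. The point $o=(z_0,z_1,\ldots)$ is generic. So full matrices are nonsingular polynomial matrices, and generic points are dense by Baire's theorem.

\begin{lemma}\label{degree}
\begin{enumerate}
\item $T$ is the Ore extension $Q[x;\tau,\de]$, and its degree function extends to a homomorphism $\deg\colon L^*\to\mathbb{Z}$.
\item For a full matrix $H$ over $A$, let $\deg H$ be the degree of its Dieudonn\'e determinant. Then $H$ is invertible over $T$ if $\deg H=0$. Moreover
$$v(H(z_0+t^{-\ga}y,z_1,z_2,\ldots))+\ga\deg H$$
is finite and constant for large $\ga$.
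\item If $0\neq h\in T$ and $V$ is an $A$-submodule of $T/Th$, then $\Tor_1^A(L,V)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi\colon A\to D[\la]$ send $x$ to $x+\la y$ and fix the other $z_{ij}$. For a full matrix $H$, a determinant polynomial of $\phi(H)$ does not vanish at $0$. So $\phi$ extends to an embedding of $L$ in the quotient division ring $D(\la)$, and this embedding fixes $K$. If $\phi(a)=a$, then
$$\phi(\de(a))=\de(a)+\la(ya-\tau(a)y)=\de(a).$$
Hence $\phi$ fixes $Q$, and $\phi(qx^j)=q(x+\la y)^j$ for $q\in Q$. This shows that the powers of $x$ are left independent over $Q$, and (1) holds with $\deg a=\deg_\la\phi(a)$.

The Euclidean algorithm makes $H$ triangular by row operations over $T$, and $\deg H$ is the sum of the degrees of the diagonal entries. If it is zero, these entries lie in $Q^*$. This gives the first part of (2). The second follows from (\ref{detpol}), since a determinant polynomial of $\phi(H)$ has degree $\deg H$.

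(3) The elements $f\in T$ with $f\otimes1=1\otimes f$ in $T\otimes_AT$ form a subring $T'\supseteq A$, closed under those inverses which exist in $T$. So $T'\cap Q$ is a division ring. It contains $K$ and $z_1,z_2,\ldots$ and is closed under $\de$. Thus $T'=T$, whence $T\otimes_AT=T$ and $L\otimes_AT=L$. By (F3) the functor $\Tor_1^A(L,-)$ is left exact and vanishes on $T\subseteq L$. Therefore $\Tor_1^A(L,T/Th)$ is the kernel of right multiplication by $h$ on $L$, which is zero. Left exactness gives the result for $V$.
\end{proof}

Let $A_n$ be the subalgebra generated by $z_0,\ldots,z_n$ and all $z_{ij}$ with $j\geq1$, and let $L_n$ be the division ring it generates. For a set $Y$ of points containing $o$, let $\Sigma(Y)$ be the set of square matrices over $A$ which are invertible at every point of $Y$. Let $\OO_n(Y)$ consist of all $\bb C^{-1}\ba$, where $\bb,C,\ba$ are over $A_n$ and $C\in\Sigma(Y)$. The usual block matrix formulas show that $\OO_n(Y)$ is a subring of $L_n$ containing $A_n$ and $K$. By (F1), evaluation at $P\in Y$ is a homomorphism $\OO_n(Y)\to D$. For $f=\bb C^{-1}\ba\in\OO_n(Y)$ and $P\in Y$ we have
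\begin{equation}\label{border}
v(\hat C(P))=v(C(P))+v(f(P)),\quad\mbox{where } \hat C=\begin{pmatrix}C&\ba\\ \bb&0\end{pmatrix}.
\end{equation}
If $f$ has no zero on $Y$, then $\hat C\in\Sigma(Y)$. In this case $f^{-1}\in\OO_n(Y)$, as $-f^{-1}$ is an entry of $\hat C^{-1}$.

We now construct the set $X$. Consider all finite nonempty sequences of nonzero elements of $Q$, each marked ``left'' or ``right''. List these marked sequences so that each occurs infinitely often. Put $n_0=0$ and $X_0=D^{\mathbb{N}}$. Suppose that $n_r$ and $X_r$ are defined, that $X_r$ contains all generic points, and that membership in $X_r$ depends only on $P_0,\ldots,P_{n_r}$. If the terms of the $r$-th sequence belong to $\OO_{n_r}(X_r)$ and have no common zero on $X_r$, denote it by $(a_1,\ldots,a_l)$. Otherwise let $(a_1,\ldots,a_l)$ be the sequence $(1)$. Put $n_{r+1}=n_r+l$ and, according to the mark,
$$\kappa_r=\sum_{i=1}^lz_{n_r+i}\,a_i\quad\mbox{or}\quad\kappa_r=\sum_{i=1}^la_i\,z_{n_r+i}.$$
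Thus $\kappa_r\in Q\cap\OO_{n_{r+1}}(X_r)$. Set
$$X_{r+1}=\{P\in X_r\mid \kappa_r(P)\neq0\}.$$
With $n=n_{r+1}$ we can write
\begin{equation}\label{beta}
\kappa_r=(z_n-\beta_r)a_l\quad\mbox{or}\quad\kappa_r=a_l(z_n-\beta_r),\qquad\mbox{where }\beta_r\in L_{n-1}.
\end{equation}
Since $z_n\notin L_{n-1}$, we have $\kappa_r\neq0$. So $X_{r+1}$ contains all generic points and the recursion continues. Finally put
$$X=\bigcap_rX_r,\qquad\Sigma=\Sigma(X),\qquad\OO=\bigcup_n\OO_n(X),\qquad R=Q\cap\OO .$$

\begin{lemma}\label{extension}
\begin{enumerate}
\item If $P\in X_r$, then some point of $X$ begins with $P_0,\ldots,P_{n_r}$.
\item Let $P$ be generic, $n\geq0$ and $b\in D$. Then some point of $X$ begins with $P_0,\ldots,P_{n-1},b$, unless $n=n_{r+1}$ and $b=\beta_r(P)$ for some $r\geq0$.
\item Finitely many elements of $R$ without a common zero on $X$ generate $R$ both as a left and as a right ideal.
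\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $i$ with $a_i(P)\neq0$. Among the next $l$ coordinates set the $i$-th equal to $1$ and the others to $0$. This gives a point of $X_{r+1}$, and we repeat the procedure.

(2) For $n=0$ use (1). Let $n_r<n\leq n_{r+1}$. Any point beginning with $P_0,\ldots,P_{n-1}$ lies in $X_r$, and $a_l$ does not vanish at it. If $n<n_{r+1}$, the coordinate with index $n_{r+1}$ can be chosen so that $\kappa_r$ does not vanish. If $n=n_{r+1}$, then by (\ref{beta}) $\kappa_r$ vanishes only when $b=\beta_r(P)$. Now apply (1).

(3) We may assume that the elements are nonzero. By (1), for all large $r$ they belong to $\OO_{n_r}(X_r)$ and have no common zero on $X_r$. So both the left and the right ideal which they generate in $R$ contain some $\kappa_r$. This element has no zero on $X$, so it is a unit of $R$.
\end{proof}

The following Nullstellensatz is the main step of the construction.

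\begin{theorem}\label{null}
Every square matrix over $A$ which is invertible at all points of $X$ is invertible over $T$.
\end{theorem}
\begin{proof}
To a pair $H_1,H_2\in\Sigma$ attach the integer $\deg H_1-\deg H_2$, called its degree, and the function $\omega(P)=v(H_1(P))-v(H_2(P))$. This function is defined and locally constant on the open set $U\supseteq X$ where both matrices are invertible. By (\ref{border}), $v(\kappa_r(P))$ is the function of a pair of matrices over $A_{n_{r+1}}$. That pair has degree zero, since $\kappa_r\in Q$. Taking block diagonal sums, we can therefore subtract from $\omega$ an integer multiple of $v(\kappa_r)$ without changing the degree.

\smallskip\noindent\emph{Claim.} Suppose that $\omega$ depends only on $P_0,\ldots,P_n$. Then, after subtracting a multiple of $v(\kappa_r)$ in case $n=n_{r+1}$, it depends only on $P_0,\ldots,P_{n-1}$. For $n=0$ this means that it is constant.

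\smallskip
Let $P$ be generic and let $\ell$ be the line through $P$ on which only the $n$-th coordinate varies. The restrictions of $H_1,H_2$ to $\ell$ are nonsingular polynomial matrices in one variable. Let $b\in D$ be a value allowed by Lemma \ref{extension}(2), and let $P'\in X$ begin with $P_0,\ldots,P_{n-1},b$. The function $\omega$ is constant near $P'$ and does not depend on the later coordinates. So it is constant on the part of $\ell\cap U$ near $b$. By Theorem \ref{liouville}(1), the two restrictions have the same order at $b$. If $n$ is none of the $n_{r+1}$, then Theorem \ref{liouville}(2) shows that $\omega$ is constant on $\ell\cap U$.

Suppose that $n=n_{r+1}$, and let $m$ be the difference of the orders at the remaining value $\beta_r(P)$. We check that $m$ does not depend on $P$. By Lemma \ref{newton}, all full matrices remain invertible when the coordinate $P_n$ is replaced by $s$. This gives an embedding $L\to D_{F\langle s\rangle}$. Let $G_i(\la)$ be the matrix over $L[\la]$ obtained from $H_i$ by substituting $\beta_r+\la z_n$ for $z_n$. The embedding takes a determinant polynomial of $G_i(\la)$ to one defining $\ord_{\beta_r(P)}(H_i|_\ell)$. So these orders are determined by $G_1$ and $G_2$ alone.

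The $1\times1$ matrix $z-\beta_r(P)$ has order $1$ at $\beta_r(P)$ and $0$ elsewhere, and orders add under block diagonal sums. By Theorem \ref{liouville}(2) and (\ref{beta}), the function $\omega-m\,v(\kappa_r)$ is constant on $\ell$, wherever it is defined. Replace $\omega$ by this function and $U$ by its domain.

In both cases $\omega$ now depends only on $P_0,\ldots,P_n$ and is constant on $\ell\cap U$, for every generic $P$. Let $P,P'\in U$ be arbitrary points with the same coordinates of index less than $n$. Moving both slightly, we may assume that $P$ is generic. Moving $P'_n$ slightly, we may assume by Lemma \ref{dense} that the point $P''\in\ell$ with $P''_n=P'_n$ lies in $U$. Then $\omega(P')=\omega(P'')=\omega(P)$, and the Claim is proved.

Let $H\in\Sigma$. Start from the pair $(H,1)$ and apply the Claim finitely many times. We obtain a pair of degree $\deg H$ whose function is constant. By Lemma \ref{degree}(2), $\deg H=0$ and $H$ is invertible over $T$.
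\end{proof}

\section{\normalsize MAIN RESULTS}

We keep the notation of Section 2 until the end of the proof of Theorem \ref{main}. The ring $R$ contains $K$ and $z_1,z_2,\ldots$. Since $\tau(R)\subseteq K$ and $x\in\OO$, it is closed under $\tau$ and $\de$. By Lemma \ref{degree}(1),
$$S=\sum_jRx^j\subseteq T\cap\OO$$
is the Ore extension $\Ore$. For an ultrafilter $\mathcal{U}$ on $X$, evaluation gives a homomorphism $\pi_{\mathcal{U}}$ from $\OO$ to the ultrapower $D^X/\mathcal{U}$, which is a division ring.

\begin{lemma}\label{ultra}
Let $B$ be a subring of $\OO$. Suppose that every finite subset of $B$ without a common zero on $X$ generates $B$ as a left (right) ideal. Then every maximal left (right) ideal of $B$ has the form $B\cap\ker\pi_{\mathcal{U}}$. In particular $B$ is left (right) quasi-duo.
\end{lemma}
\begin{proof}
The zero sets of the elements of a maximal left (right) ideal $I$ have the finite intersection property, so they belong to an ultrafilter $\mathcal{U}$. Then $B\cap\ker\pi_{\mathcal{U}}$ is a proper ideal containing $I$.
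\end{proof}

\begin{theorem}\label{main}
There exist a countable domain $R$, an injective endomorphism $\tau$ and a $\tau$-derivation $\de$ of $R$ such that:
\begin{enumerate}
\item $R$ is left and right quasi-duo;
\item $\Ore$ is left quasi-duo;
\item $\Ore$ is right primitive, and so it is not right quasi-duo.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $R$ and $S$ as above. Statement (1) follows from Lemmas \ref{extension}(3) and \ref{ultra}.

(2) Let $f_1,\ldots,f_k\in S$ have no common zero on $X$, and put $I=\sum Sf_i$. By Lemma \ref{ultra} it is enough to prove that $I=S$.

\smallskip\noindent\emph{Step 1: $TI=T$.} As $T$ is a principal left ideal domain, $TI=Th$ for some $h\neq0$. Using block diagonal sums, write $f_i=\bb_iC^{-1}\ba$ with a common matrix $C\in\Sigma$, of size $l$, and a common column $\ba$. Let $B$ be the matrix with rows $\bb_i$, and put
$$G=\begin{pmatrix}C&\ba\\ B&0\end{pmatrix},\qquad \eta=\begin{pmatrix}C^{-1}\ba\\-1\end{pmatrix}.$$
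By Theorem \ref{null}, $\eta$ is a column over $T$. The entries of $G\eta$ are zeros and the $f_i$. Since the $f_i$ have no common zero, $G(P)$ has rank $l+1$ for every $P\in X$.

Let $W$ be the left $A$-module of all rows $w\in A^{l+1}$ with $w\eta\in Th$. It is free and contains the rows of $G$. The module $A^{l+1}/W$ embeds in $T/Th$. So the map $L\otimes_AW\to L^{l+1}$ is injective, by Lemma \ref{degree}(3), and $W$ has rank at most $l+1$. Let $H$ be a matrix whose rows form a basis of $W$. Then $G=G'H$ for a matrix $G'$ over $A$. Comparing ranks at the points of $X$, we see that $H$ is square and belongs to $\Sigma$. By Theorem \ref{null} it is invertible over $T$. The entries of $H\eta$ lie in $Th$, hence so do those of $\eta$. Thus $1\in Th$.

\smallskip\noindent\emph{Step 2: $I=S$.} Let $V=S/I$. If $0\neq f\in I$ has leading coefficient $a$, then $\tau(a)$ is a unit of $R$ and $\tau(a)^{-1}xf\in I$ is monic. So $V$ is a finitely generated $R$-module. Let $\xi=(\xi_j)$ be a column of generators. By Step 1, $Q\otimes_RV=T/TI=0$. Hence $N\xi=0$ for some square matrix $N$ over $R$ which is invertible over $Q$. The matrix $\tau(N)$ is invertible over $K\subseteq R$. Multiplying by $x$, we see that for a column $\zeta$ of elements of any left $S$-module
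\begin{equation}\label{action}
N\zeta=0\quad\mbox{implies}\quad x\zeta=-\tau(N)^{-1}\de(N)\zeta .
\end{equation}

Suppose that $V\neq0$. Then $V$ has a simple factor module over $R$. By Lemma \ref{ultra}, applied to $R$, there are an ultrafilter $\mathcal{U}$ and a nonzero $R$-linear map $\varphi\colon V\to D^X/\mathcal{U}$. The target is an $S$-module through $\pi_{\mathcal{U}}$. Applying (\ref{action}) to $\xi$ and to $\varphi(\xi)$ we get $\varphi(x\xi_j)=x\varphi(\xi_j)$. The rule $xr=\tau(r)x+\de(r)$ now shows that $\varphi$ is $S$-linear. Thus $d=\varphi(1+I)$ is nonzero and $\pi_{\mathcal{U}}(f_i)d=0$ for all $i$. Consequently the zero sets of all the $f_i$ belong to $\mathcal{U}$, so they have a common point. This contradiction proves (2).

\smallskip
(3) List the elements $xf$, where $0\neq f\in S$, as $g_1,g_2,\ldots$. Consider the right ideal $\sum_{i\geq1}(1+z_ig_i)S$. If $0\neq u_i\in S$, then $(1+z_ig_i)u_i$ has positive degree and its leading coefficient lies in $z_iK^*$. The $z_i$ are right linearly independent over $K$, as one sees by evaluating at points with one coordinate $1$ and the others $0$. So leading terms cannot cancel, and the right ideal is proper. Let $M$ be a maximal right ideal containing it. Every nonzero ideal of $S$ contains some $g_i$, so it is not contained in $M$. Hence the simple right module $S/M$ is faithful. As $S$ is not a division ring, it is not right quasi-duo.
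\end{proof}

We turn to coefficient rings satisfying a polynomial identity. From now on $R$, $\tau$ and $\de$ are arbitrary again. We use two standard facts (\cite{MR}, Chapter 13). A PI domain becomes a finite dimensional central division algebra when its nonzero central elements are inverted, and a primitive PI ring is simple artinian.

\begin{prop}\label{PI domain}
Let $R$ be a PI domain and $\tau$ be injective. If $S=\Ore$ is left or right quasi-duo, then $S$ is commutative.
\end{prop}
\begin{proof}
An element $h\in S$ of positive degree has no one-sided inverse. So it is killed by a homomorphism $f\mapsto\bar f$ onto a division ring. We apply this to three choices of $h$.

Let $Z$ be the center of $R$, $z\in Z$ and $u=xz-zx=ax+\de(z)$, where $a=\tau(z)-z$. A direct computation gives $uz=\tau(z)u$. Suppose that $a\neq0$ and take $h=1+au$. Then $\bar a\neq0$ and $\bar u=-\bar a^{-1}$ commutes with $\bar z$. So $\bar a\bar u=\bar u\bar z-\bar z\bar u=0$, a contradiction. Thus $u\in R$. Suppose that $u\neq0$ and take $h=1+ux$. Then $\bar u\neq0$ and $\bar x=-\bar u^{-1}$ commutes with $\bar z$, so $\bar u=0$, again a contradiction. Hence $Z$ is central in $S$.

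It follows that $\tau$ and $\de$ extend to the quotient division algebra $\tilde R$ of $R$ and are linear over its center. By the Skolem--Noether theorem and its analogue for derivations, $\tilde R[x;\tau,\de]=\tilde R[w]$ for a central element $w$ of degree one. Multiplying by an element of $Z$, we may assume that $w\in S$. Suppose that $c=ab-ba\neq0$ for some $a,b\in R$. Choose $0\neq z\in Z\cap Rc$ and take $h=1+zaw$. Then $\bar z\neq0$ and $\bar a=-(\bar z\bar w)^{-1}$ is central. So $\bar c=0$, and $\bar z=0$ follows. This contradiction shows that $R=Z$.
\end{proof}

\begin{theorem}\label{PI}
Let $R$ be a PI ring. Then $S=\Ore$ is left quasi-duo if and only if it is right quasi-duo. In that case $S/J(S)$ satisfies every multilinear identity of $R$. Moreover, for each maximal ideal $M$ of $S$ and $\pp=M\cap R$, one of the following holds:
\begin{enumerate}
\item $\pp$ is $\tau$-stable, $\pp S$ is an ideal and $S/\pp S$ is the commutative polynomial ring $(R/\pp)[x]$;
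\item $\pp$ is not $\tau$-stable and $S/M$ is the quotient division ring of $R/\pp$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $S$ is left or right quasi-duo. Then $S/M$ is a division ring, so it contains the quotient division ring of the PI domain $R/\pp$. If $\pp$ is $\tau$-stable, then $\de(p)=xp-\tau(p)x\in\pp$ for $p\in\pp$. So $S/\pp S=(R/\pp)[x;\tau,\de]$, and Proposition \ref{PI domain} gives (1). Otherwise there is $r\in R$ such that exactly one of $r$ and $\tau(r)$ lies in $\pp$. The equation $xr=\tau(r)x+\de(r)$ can then be solved for $x$ modulo $M$, and (2) follows.

In both cases $S/M$ satisfies the multilinear identities of $R$. Hence so does $S/J(S)$, which is a subdirect product of the rings $S/M$. Every left or right primitive factor ring of $S$ is therefore simple artinian, and so it is primitive on both sides. Thus all of them are division rings.
\end{proof}

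\section{\normalsize APPLICATIONS AND EXAMPLES}

Applying Theorem \ref{PI} to the commutative law, we get the following characterization.

\begin{corollary}\label{commutative}
For a commutative ring $R$ and $S=\Ore$, the following conditions are equivalent:
\begin{enumerate}
\item $S$ is left quasi-duo;
\item $S$ is right quasi-duo;
\item $S/J(S)$ is commutative;
\item $(\tau(r)-r)x+\de(r)\in J(S)$ for all $r\in R$.
\end{enumerate}
\end{corollary}

For PI rings, (1) does not imply (3), even when $\de=0$. This is shown by Example 4.5 of \cite{LMP}, taken over the quaternions. Under a chain condition, however, there is a criterion involving only the coefficient ring (Cf. \cite{LMP}, Theorem 4.1).

\begin{theorem}\label{noetherian}
Let $R$ be a left or right noetherian PI ring with nil radical $\NN$, and let $\si$ be an automorphism of $R$. Then $S=R[x;\si,\de]$ is left (right) quasi-duo if and only if $R/\NN$ is commutative and $\si(r)-r,\ \de(r)\in\NN$ for all $r\in R$.
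\end{theorem}
\begin{proof}
If the conditions hold, then $\NN S$ is a nilpotent ideal with commutative factor ring. Conversely, let $S$ be left or right quasi-duo. The leading coefficients of the elements of $J(S)$, together with $0$, form an ideal $I$ of $R$ with $\si(I)\subseteq I$.

Suppose that $I\not\subseteq\NN$. The finitely many minimal primes not containing $I$ are permuted by $\si$. Let $B$ be their intersection. By Goldie's theorem $I$ contains an element $a$ regular modulo $B$, and all $\si^j(a)$ are regular modulo $B$ as well. Take $f\in J(S)$ of positive degree with leading coefficient $a$. Right multiplication by $1+f$ raises the degree of every nonzero element of $S/BS$. So $1+f$ has no left inverse, which is impossible. Thus $I\subseteq\NN$.

Since $S/J(S)$ is reduced, $\NN\subseteq J(S)$, and induction on the degree gives $J(S)=\NN S$. In particular $\de(\NN)\subseteq J(S)\cap R=\NN$. So we may assume that $R$ and $S$ are reduced. Each minimal prime $\pp$ of $R$ is then completely prime and is the annihilator of some $c\in R$. In a reduced ring $pc=0$ implies $pxc=0$. Hence $\pp\si(c)=0$, that is, $\pp\subseteq\si(\pp)$, and equality holds by minimality. For $p\in\pp$ we now have $\de(p)c=xpc-\si(p)xc=0$, so $\de(\pp)\subseteq\pp$. By Proposition \ref{PI domain} all the rings $(R/\pp)[x;\si,\de]$ are commutative, and the conditions follow.
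\end{proof}

The next example shows that the quasi-duo property of $\Ore$ cannot be read off from the associated graded ring.

\begin{example}
Let $R$, $\tau$ and $\de$ be as in Theorem \ref{main}. The ring $S=\Ore$ is a left quasi-duo domain with $J(S)=0$. It is right primitive and not left primitive. Its associated graded ring for the filtration by degree is $R[x;\tau]$. As $R$ is a noncommutative domain and $\tau$ is injective, Theorem 3.4 of \cite{LMP} shows that $R[x;\tau]$ is quasi-duo on neither side.

The asymmetry is visible already in degree one. The elements $x$ and $1-xz_1$ have no common zero, so $Sx+S(1-xz_1)=S$. On the other hand $xS+(1-z_1x)S\neq S$, because the leading coefficients of nonzero elements of the two summands lie in $K^*$ and $z_1K^*$, respectively, and cannot cancel.
\end{example}

To sum up, Ore extensions of PI rings follow the pattern found in \cite{LMP} and \cite{BO}, while Ore extensions of general quasi-duo domains do not. Our construction depends on $\tau$ being very far from surjective. We do not know whether (A) or (B) can fail when $\tau$ is an automorphism, or when $R$ is noetherian. It would also be interesting to decide whether an Ore extension of a quasi-duo ring can be right but not left quasi-duo.

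\end{document}
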